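\documentclass[12pt]{article}
\usepackage[centertags]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\SU}{\mathrm{SU}(2)}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sP}{\mathsf P}
\newcommand{\sD}{\mathsf D}
\newcommand{\sN}{\mathsf N}
\newcommand{\sH}{\mathsf H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\vi}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spec}{sp}

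\title{Basis selection on homogeneous manifolds:\\
eigenspaces with no uniformly bounded basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For almost every left-invariant metric on the three-sphere and every
odd $N\ge3$, we find an $N$-dimensional Laplace eigenspace in which every
function satisfies $\|u\|_p\ge c\sqrt{\min\{p,\log N\}}\,\|u\|_2$ for
$2\le p\le\infty$. Unlike the round metric, these metrics therefore have
no uniformly bounded orthonormal eigenbasis, and no choice of basis
improves the order given by a random rotation in any of these norms.
Such metrics exist on every non-abelian compact connected Lie group,
arbitrarily close to a bi-invariant one. The proof rests on a small
ball inequality on the Heisenberg group.
\end{abstract}

\section{Introduction}\label{In}

We ask how small the $L_p$ norms of an orthonormal basis can be made
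when the space is prescribed and the basis is free. Our main result is
that, on suitable homogeneous manifolds, the bounds produced by a random
rotation cannot be improved even for a single function.

Let $\Omega$ be a compact connected homogeneous Riemannian manifold.
Norms $\|\cdot\|_p$ are taken with respect to its normalized volume.
For an eigenvalue $\lambda$ of $-\Delta$, let $\cE_\lambda$ be the complex
eigenspace, let $N=\dim\cE_\lambda$, and put
\[
 \ell_p(\lambda):=\min\Bigl\{\max_{1\le i\le N}\|\vi_i\|_p:\
 \{\vi_i\}_{i=1}^N\text{ is an orthonormal basis of }\cE_\lambda\Bigr\}.
\]
Thus $\Omega$ has a uniformly bounded orthonormal eigenbasis exactly
when $\ell_\infty(\lambda)=O(1)$. Toth and Zelditch \cite{TZ} posed the
problem of determining the Riemannian manifolds for which this happens.

By homogeneity, the Christoffel function of $\cE_\lambda$ is constant.
In this situation Dai, Ran, and Temlyakov \cite[Corollary~3.2]{DRT}
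obtain, by a random rotation, a real orthonormal basis with
\begin{equation}\label{random}
 \max_{1\le i\le N}\|\vi_i\|_p\le C\sqrt p,\qquad 2\le p<\infty,
\end{equation}
for which, at each level $1\le v\le N$, the $L_2$ norm of all $v$-term
combinations is discretized by $Cv\log(eN/v)$ points. Estimate
\eqref{random} implies $\ell_\infty(\lambda)\le C\sqrt{\log\lambda}$ for
large $\lambda$. On spheres, logarithmic bounds for random eigenfunctions
go back to VanderKam \cite{Va} and to Burq and Lebeau \cite{BL}. Many
discretization and recovery theorems, such as those in
\cite[Sections~4 and~5]{DRT}, are built on uniformly bounded systems.
It is therefore natural to ask whether a better choice of basis always
removes the logarithm. We show that it does not.

Identify $\mathbb S^3$ with $\SU$. The Laplacian of any left-invariant
metric can be written as
\[
 \Delta_a=a_1X_1^2+a_2X_2^2+a_3X_3^2,\qquad a_1,a_2,a_3>0,
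\]
where the $X_k$ are left-invariant vector fields satisfying
$[X_1,X_2]=X_3$ and its cyclic permutations. The metric is round when
$a_1=a_2=a_3$.

\begin{Theorem}\label{T1}
Let $a_1,a_2,a_3$ be distinct positive numbers such that
\begin{equation}\label{generic}
 a_1\ \text{is transcendental over}\ \mathbb Q(a_2-a_1,\,a_3-a_1).
\end{equation}
Then for every odd $N\ge3$, the operator $-\Delta_a$ has an eigenvalue
$\lambda\asymp N^2$ such that $\dim\cE_\lambda=N$ and
\begin{equation}\label{main}
 \|u\|_p\ge c\sqrt{\min\{p,\log N\}}\,\|u\|_2,
 \qquad u\in\cE_\lambda,\quad 2\le p\le\infty.
\end{equation}
The constant $c>0$ depends only on the differences of the $a_k$.
\end{Theorem}

The hypotheses hold for almost every $(a_1,a_2,a_3)$. They hold, for
example, for $(s-1,s,s+1)$ with $s>1$ transcendental. After rescaling,
these metrics tend to the round one as $s\to\infty$, while $c$ stays fixed.

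Theorem~\ref{T1} contrasts with a series of positive results. Uniformly
bounded orthonormal bases of homogeneous holomorphic polynomials were
constructed by Bourgain \cite{B1,B2} on the spheres of $\mathbb C^2$ and
$\mathbb C^3$, and recently in all dimensions by Gon\c calves, Ferreira,
and Radziwi\l\l\ \cite{GFR} and by Wang, Zhang, and Zhu \cite{WZZ}. He,
Wang, Zhang, and Zhu \cite{HWZZ} proved that $\ell_\infty(\lambda)=O(1)$
on every round sphere of dimension at least three. Dai and Ran \cite{DR}
obtained the odd-dimensional case independently. So the round metric on
$\mathbb S^3$ has a uniformly bounded eigenbasis, whereas almost every
left-invariant metric has none.

In the negative direction, the rigidity theorem of \cite{TZ} for
$\ell_\infty$ treats integrable Laplacians whose multiplicities are
bounded. The example in \cite[Proposition~3.4]{DRT} uses spheres of
growing dimension, and the Cayley graphs of Sah, Sawhney, and Zhao
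\cite{SSZ} use a sequence of different finite groups. We know of no
earlier example of a compact homogeneous manifold without a uniformly
bounded eigenbasis.

Restriction to orbits carries Theorem~\ref{T1} over to other manifolds.

\begin{Theorem}\label{T2}
Let a compact Lie group $G$ act transitively and isometrically on
$\Omega$. Suppose that $\SU$ has a nontrivial isometric action on
$\Omega$ commuting with that of $G$. Then, arbitrarily close to the given
metric, there is a $G$-invariant metric with the following property.
For some $c>0$ and an unbounded set of eigenvalues $\lambda$,
\begin{equation}\label{main2}
 \|u\|_p\ge c\sqrt{\min\{p,\log\lambda\}}\,\|u\|_2,
 \qquad u\in\cE_\lambda,\quad 2\le p\le\infty.
\end{equation}
\end{Theorem}

This applies to the round spheres $\mathbb S^{4n+3}$ with
$G=\mathrm{Sp}(n+1)$, and to bi-invariant metrics on non-abelian compact
connected Lie groups. We record two consequences.

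\begin{Corollary}\label{C1}
Along the eigenvalues given by Theorem~\ref{T1} or Theorem~\ref{T2},
\[
 \ell_p(\lambda)\asymp\sqrt{\min\{p,\log\lambda\}},\qquad
 \lambda\to\infty,
\]
uniformly in $2\le p\le\infty$. Any orthonormal basis satisfying
\eqref{random} attains this order for all $p$ at once.
\end{Corollary}

\begin{Corollary}\label{C2}
A compact connected Lie group has a uniformly bounded orthonormal
eigenbasis for each of its left-invariant metrics if and only if it is
a torus.
\end{Corollary}

We do not settle the case of the round two-sphere, which is open; see
\cite{DR}.

Let us describe the proof. The eigenspaces in Theorem~\ref{T1} consist
of matrix coefficients $u(g)=\la\pi(g)w,f\ra$, where $f$ is arbitrary and
$w$ is a fixed eigenvector of the quantum asymmetric top. Rotation of a
top about its middle axis is unstable. Eigenvectors with energy near that
of an unstable equilibrium spread their mass evenly over logarithmically
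many dyadic scales, as was shown for Schr\"odinger operators by Colin de
Verdi\`ere and Parisse \cite{CP}. For such a vector $w$, the function $u$
has $r\asymp\log N$ dyadic pieces of $L_2$ norm about
$r^{-1/2}\|u\|_2$, whatever $f$ is. Their frequencies lie along a
hyperbola. For hyperbolic sums in the plane, the small ball inequality of
Talagrand \cite{Ta} and Temlyakov \cite{Te} bounds the uniform norm below
by the sum of the $L_1$ norms of the pieces. We adapt Temlyakov's Riesz
product proof, which has its origin in work of Hal\'asz \cite{Ha}, to two
non-commuting flows. It remains to compare the $L_1$ and $L_2$ norms of
the pieces for an arbitrary $f$. This is done by a fourth moment estimate
on a range of scales that depends on $f$.

Section~\ref{EV} constructs the eigenvector, and Section~\ref{SB} proves
the small ball inequality. Section~\ref{MC} combines them into a lower
bound for matrix coefficients. The results stated above are deduced in
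Section~\ref{HM}.

\section{An eigenvector near the unstable axis}\label{EV}

In Sections~\ref{EV}--\ref{MC}, the numbers $b_1,b_2>0$ are fixed, $j$ is
a sufficiently large integer, and
\[
 N:=2j+1,\qquad R:=j^{1/100}.
\]
Constants may depend on $b_1,b_2$ and on fixed cutoff functions, but not
on $j$ or $p$. The symbol $O(R^{-\infty})$ means $O(R^{-n})$ for every
$n$. Inner products are linear in the first argument, and $\|\cdot\|$ is
the Hilbert space norm.

Let $\pi$ be the irreducible representation of $\SU$ on a space $V_j$ of
dimension $N$. Put $J_k=i\,d\pi(X_k)$ and $J_\pm=J_1\pm iJ_2$. Then
$J_1^2+J_2^2+J_3^2=j(j+1)$, and $V_j$ has an orthonormal basis
$e_0,\ldots,e_{2j}$ with
\begin{equation}\label{ladder}
 J_3e_n=(j-n)e_n,\qquad J_+e_n=\sqrt{n(2j-n+1)}\,e_{n-1}.
\end{equation}
We study the operator
\begin{equation}\label{Hj}
 H_j:=b_2J_2^2-b_1J_1^2
 =\frac{b_2-b_1}2(J_1^2+J_2^2)-\frac{b_1+b_2}4(J_+^2+J_-^2).
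\end{equation}
It preserves the space $V_j^{\rm ev}$ spanned by the $e_n$ with $n$ even.

\subsection{Preliminary lemmas}

\begin{Lemma}\label{count}
For $t\ge1$, the restriction of $j^{-1}H_j$ to $V_j^{\rm ev}$ has at most
$Ct\log j$ eigenvalues in $[-t,t]$, counted with multiplicity.
\end{Lemma}

\begin{proof}
Put $d_n=1+n(2j-n)/j$, and let $d$ be the diagonal matrix with entries
$d_0,d_2,\ldots,d_{2j}$. By \eqref{ladder},
$(J_1^2+J_2^2)e_n=jd_ne_n$. Both $j^{-1}\la J_+^2e_{n+2},e_n\ra$ and
$\sqrt{d_nd_{n+2}}$ are geometric means of two numbers of the form
$d_n+O(1)$. Hence, in operator norm on $V_j^{\rm ev}$,
\[
 j^{-1}H_j=d^{1/2}Sd^{1/2}+O(1),
\]
where $S$ is tridiagonal with diagonal entries $(b_2-b_1)/2$ and
off-diagonal entries $-(b_1+b_2)/4$. It suffices to prove the assertion
for $d^{1/2}Sd^{1/2}$. By Sylvester's law of inertia, the number of its
eigenvalues in $[-t,t]$ is
\begin{equation}\label{inertia}
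 n_{\ge0}(S+td^{-1})-n_{>0}(S-td^{-1}),
\end{equation}
where $n_{\ge0}$ and $n_{>0}$ count nonnegative and positive eigenvalues.

Since $d_n\ge1+\min\{n,2j-n\}$, the indices can be divided into
$O(\log j)$ consecutive blocks so that $d_n\ge cl$ on a block of length
$l$. Deleting the entries of $S$ that join different blocks is a
perturbation of rank $O(\log j)$, and so changes \eqref{inertia} by
$O(\log j)$. A block of length $l$ then contributes at most the number of
eigenvalues of the corresponding block of $S$ in $[-Ct/l,Ct/l]$. Those
eigenvalues are
\[
 \frac{b_2-b_1}2-\frac{b_1+b_2}2\cos\frac{k\pi}{l+1},\qquad 1\le k\le l.
\]
As $|b_2-b_1|<b_1+b_2$, at most $C'(1+t)$ of them lie in this interval.
\end{proof}

The form $b_2\xi^2-b_1x^2$ is indefinite. Rotate the pair $(X_1,X_2)$
through the angle $\arctan\sqrt{b_1/b_2}$, so that the first axis becomes
a null direction. This preserves the commutation relations and only
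multiplies the $e_n$ by unimodular scalars. Until the end of
Section~\ref{MC} we use the rotated frame, keeping the same letters. Then
\[
 H_j=\kappa\Bigl(\tfrac12(J_1J_2+J_2J_1)+2\alpha J_2^2\Bigr)
\]
with constants $\kappa>0$ and $\alpha\in\RR$ determined by $b_1,b_2$.

Following Holstein and Primakoff \cite{HP}, identify $e_n$ with the $n$th
Hermite function. Thus $V_j\subset L_2(\RR)$, and $V_j^{\rm ev}$ consists
of the even functions in $V_j$. On $L_2(\RR)$, let
\[
 \sQ\vi(y)=y\vi(y),\qquad \sP\vi=-i\vi',\qquad
 \sD=\tfrac12(\sQ\sP+\sP\sQ),\qquad \sN e_n=ne_n.
\]
For $z=(x,\xi)\in\RR^2$, put $W(z)=e^{i(\xi\sQ-x\sP)}$, that is,
\[
 W(z)\vi(y)=e^{i\xi(y-x/2)}\vi(y-x).
\]
For an integer $s\ge0$, we use the standard equivalence
\begin{equation}\label{shubin}
 \|\vi\|_{(s)}:=\|(1+\sN)^{s/2}\vi\|
 \asymp\sum_{k+l\le s}\|\sQ^k\sP^l\vi\|.
\end{equation}
Let $\sH_j$ be the operator $H_j/(\kappa j)$, extended by zero on
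$V_j^\perp$, and let
\[
 \cS_R:=\operatorname{span}\{e_n:0\le n\le2R^2\}\subset V_j.
\]

\begin{Lemma}\label{contraction}
Every Schwartz function $\vi$ satisfies
\begin{equation}\label{HP1}
 \|(\sH_j-\sD-2\alpha\sP^2)\vi\|\le Cj^{-1}\|\vi\|_{(4)}.
\end{equation}
For each $z\in\RR^2$ there is $k_z\in\SU$ such that
\begin{equation}\label{HP2}
 \|\pi(k_z)^{-1}\vi-W(z)^{-1}\vi\|\le Cj^{-1}(R+|z|)^4\|\vi\|,
 \qquad \vi\in\cS_R.
\end{equation}
\end{Lemma}

\begin{proof}
Let $\sQ_j=J_1/\sqrt j$ and $\sP_j=J_2/\sqrt j$, extended by zero. For
every $n\ge1$,
\[
 (\sQ+i\sP)e_n=\sqrt{2n}\,e_{n-1},\qquad
 (\sQ_j+i\sP_j)e_n=\sqrt{2n}\Bigl(1-\frac{n-1}{2j}\Bigr)_+^{1/2}e_{n-1},
\]
and both operators annihilate $e_0$. Since
$0\le1-(1-t)_+^{1/2}\le t$ for $t\ge0$, we get
\[
 \|\sQ_j\vi\|_{(s)}\le C_s\|\vi\|_{(s+1)},\qquad
 \|(\sQ_j-\sQ)\vi\|_{(s)}\le C_sj^{-1}\|\vi\|_{(s+3)},
\]
and the same for $\sP_j$. Replacing the factors in $\sH_j$ one at a time
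gives \eqref{HP1}.

Put $Y=\xi\sQ-x\sP$ and $Y_j=\xi\sQ_j-x\sP_j$. On $V_j$, we have
$e^{iY_j}=\pi(k_z)$ for some $k_z$. Duhamel's formula gives
\[
 \|(e^{-iY_j}-e^{-iY})\vi\|
 \le\sup_{0\le t\le1}\|(Y_j-Y)e^{-itY}\vi\|
 \le Cj^{-1}|z|\sup_{0\le t\le1}\|W(-tz)\vi\|_{(3)}.
\]
Conjugation by $W(z)$ adds constants of size at most $|z|$ to $\sQ$ and
$\sP$. By \eqref{shubin}, the last supremum is therefore at most
$C(R+|z|)^3\|\vi\|$ for $\vi\in\cS_R$.
\end{proof}

\subsection{Construction of the eigenvector}

Fix smooth functions $\vartheta$ and $\chi$ as follows. The function
$\vartheta$ is even, takes values in $[0,1]$, equals $1$ on $[-1,1]$, and
vanishes outside $[-2,2]$. The function $\chi$ is nonnegative, has compact
support in $(1,2)$, and satisfies $\int\chi^2\,dy/y=1$. For a function
$\beta$, write $\beta_L(y)=\beta(y/L)$. Put
\[
 \psi_E(y):=|y|^{-1/2+iE}.
\]
Away from the origin, every smooth function $h$ satisfies
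\begin{equation}\label{Dpsi}
 (\sD-E)(\psi_Eh)=-iy\psi_Eh'.
\end{equation}
For fixed $\beta\in C_c^\infty(\RR\setminus\{0\})$ and $E,L\ge1$, we also
have
\begin{equation}\label{der}
 \|(\beta_L\psi_E)^{(n)}\|_\infty\le C_nL^{-1/2}(E/L)^n,\qquad
 \|\sP^n(\beta_L\psi_E)\|\le C_n(E/L)^n.
\end{equation}

\begin{Proposition}\label{vector}
There are a unit eigenvector $w\in V_j$ of $H_j$ and numbers $E,\gamma$
with
\[
 R^{1/10}\le E\le3R^{1/10},\qquad c(\log j)^{-1/2}\le|\gamma|\le C,
\]
such that the function $v:=\vartheta(\sP)e^{-i\alpha\sP^2}w$ has the
following property. For each fixed real
$\beta\in C_c^\infty(\RR\setminus\{0\})$,
\begin{equation}\label{local}
 \|\beta_Lv-\gamma\beta_L\psi_E\|\le C_\beta j^{-4/5},
 \qquad R^{1/5}\le L\le R.
\end{equation}
\end{Proposition}

\begin{proof}
Let $E_0=R^{1/10}$ and $U=e^{-i\alpha\sP^2}$. Since
$U\sQ U^{-1}=\sQ-2\alpha\sP$, the operators $U^{\pm1}$ are bounded in
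$\|\cdot\|_{(4)}$, and $U(\sD+2\alpha\sP^2)U^{-1}=\sD$. They also preserve
parity. Thus \eqref{HP1} becomes
\begin{equation}\label{HP3}
 \|(U\sH_jU^{-1}-\sD)\vi\|\le Cj^{-1}\|\vi\|_{(4)}.
\end{equation}

\medskip
\noindent{\bf Step 1. The form of an even eigenvector.}
Let $w\in V_j^{\rm ev}$ be any unit vector with $\sH_jw=Ew$ and
$E\in[E_0,3E_0]$. Let $\vi_0$ be the multiple of $\chi\psi_E$ with
$\la\vi_0,\psi_E\ra=1$, and put $\gamma=\la Uw,\vi_0\ra$. Then
$|\gamma|\le C$. We claim that
\begin{equation}\label{weak}
 |\la Uw-\gamma\psi_E,\vi\ra|\le Cj^{-4/5}\|\vi\|_{H^4},
 \qquad \vi\in C_c^\infty(\{1<|y|<R^2\}),
\end{equation}
where $H^4$ is the usual Sobolev space.

By evenness, we may assume that $\vi$ is supported in $(1,R^2)$. Put
\[
 \vi_1=\vi-\la\vi,\psi_E\ra\vi_0,\qquad
 h(y)=i\int_1^y\vi_1\overline{\psi_E}\,dt,\qquad \vi_2=\psi_Eh.
\]
As $\la\vi_1,\psi_E\ra=0$, the function $\vi_2$ has compact support in
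$(1,R^2)$. By \eqref{Dpsi}, $(\sD-E)\vi_2=\vi_1$. Using
$|\psi_E^{(n)}|\le C_nR^n$ on this interval, we find successively
\[
 \|\vi_1\|_{H^4}\le CR^5\|\vi\|_{H^4},\qquad
 \|h\|_{H^4}\le CR^8\|\vi\|_{H^4},\qquad
 \|\vi_2\|_{(4)}\le CR^{20}\|\vi\|_{H^4}.
\]
The vector $Uw$ is orthogonal to $(U\sH_jU^{-1}-E)\vi_2$. Hence
\eqref{HP3} gives
\[
 |\la Uw-\gamma\psi_E,\vi\ra|=|\la Uw,(\sD-E)\vi_2\ra|
 \le Cj^{-1}R^{20}\|\vi\|_{H^4},
\]
which is \eqref{weak}.

\medskip
\noindent{\bf Step 2. Selection of the eigenvector.}
Let $\tau=c_1E_0$, and consider the even function
\[
 \vi(y)=c_2\tau^{1/2}\chi(\tau\log|y|)\,\psi_{2E_0}(y),
\]
where $c_2=(2\int\chi^2\,dy)^{-1/2}$, so that $\|\vi\|=1$. It is supported
in $1<|y|<2$, and
\[
 \|\vi\|_{H^4}\le CE_0^4,\qquad
 \sup_E|\la\vi,\psi_E\ra|\le CE_0^{-1/2}.
\]
By \eqref{Dpsi}, $\|(\sD-2E_0)\vi\|\le E_0/4$ once $c_1$ is a small enough
constant. Then \eqref{HP3} gives
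$\|(\sH_j-2E_0)U^{-1}\vi\|\le E_0/2$. At least $3/4$ of the squared norm
of $U^{-1}\vi$ is therefore carried by even eigenvectors of $\sH_j$ with
eigenvalues in $[E_0,3E_0]$. These eigenvalues are nonzero, so the
eigenvectors lie in $V_j^{\rm ev}$. By Lemma~\ref{count}, one such unit
eigenvector $w$ satisfies
\[
 |\la Uw,\vi\ra|\ge c(E_0\log j)^{-1/2}.
\]
For this $w$, \eqref{weak} gives $|\gamma|\ge c(\log j)^{-1/2}$.

\medskip
\noindent{\bf Step 3. The estimate in norm.}
Choose a real $\widetilde\beta\in C_c^\infty(\RR\setminus\{0\})$ equal to
$1$ near the support of $\beta$. For a unit vector $\eta\in L_2(\RR)$, put
$\vi=\vartheta(\sP)(\beta_L\eta)$. Then
$\|\widetilde\beta_L\vi\|_{H^4}\le C$. Since $\vartheta(\sP)$ is
convolution with a Schwartz function,
$\|(1-\widetilde\beta_L)\vi\|=O(R^{-\infty})$. By \eqref{weak},
\[
 \la\beta_Lv,\eta\ra=\la Uw,\vi\ra
 =\gamma\la\vartheta(\sP)(\widetilde\beta_L\psi_E),\beta_L\eta\ra
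  +O(j^{-4/5}).
\]
Here $E/L\le3R^{-1/10}$. By \eqref{der}, the factor $\vartheta(\sP)$ can
be dropped with an error $O(R^{-\infty})$. Taking the supremum over
$\eta$ gives \eqref{local}.
\end{proof}

We now fix $w,v,E,\gamma$ as in the proposition. Note that $\|v\|\le1$.
We also introduce the unit vectors
\[
 \phi_L:=\chi_L\psi_E,\qquad R^{1/5}\le L\le R.
\]

\section{A small ball inequality on the Heisenberg group}\label{SB}

\subsection{Two flows}

Give $\RR^2$ the measure $dz=dx\,d\xi/(2\pi)$, and give
$\HH=\RR^2\times(\RR/2\pi\mathbb Z)$ the measure $dz\,d\theta/(2\pi)$.
Functions of $z$ are also regarded as functions on $\HH$. In this section
$f\in L_2(\RR)$ is fixed, with $\|f\|^2\le N$. For $\phi\in L_2(\RR)$,
define
\begin{equation}\label{bracket}
 [\phi](x,\xi,\theta):=e^{i\theta}\la e^{-ix\sP}e^{i\xi\sQ}\phi,f\ra.
\end{equation}
Its modulus equals $|\la W(z)\phi,f\ra|$ and is at most $\sqrt N\|\phi\|$.

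The formulas
\[
 A_sF(x,\xi,\theta)=F(x,\xi+s,\theta),\qquad
 B_tF(x,\xi,\theta)=F(x-t,\xi,\theta-\xi t)
\]
come from two measure-preserving flows on $\HH$, and
\[
 A_s[\phi]=[e^{is\sQ}\phi],\qquad B_t[\phi]=[e^{it\sP}\phi].
\]
For $m\in C_c^\infty(\RR)$, write $m(y)=\int\check m(s)e^{isy}\,ds$ and
$m(A)=\int\check m(s)A_s\,ds$. Define $m(B)$ in the same way. These
operators have norm at most $\|\check m\|_1$ on $L_1$ and $L_\infty$, and
they are symmetric when $m$ is real. Moreover,
\[
 m(A)[\phi]=[m\phi],\qquad m(B)[\phi]=[m(\sP)\phi].
\]

For a bounded Borel function $F$ and a closed set $\Gamma\subset\RR$, we
write $\spec_AF\subset\Gamma$ if all the functions $s\mapsto A_sF(h)$,
$h\in\HH$, have Fourier transforms supported in $\Gamma$. The notation
$\spec_B$ is analogous. We need the following elementary facts, of which
the first three hold for either flow.
\begin{enumerate}
\item[(a)] If one of two functions has compact spectrum, the spectrum of
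their product lies in the sum of the two spectra.
\item[(b)] The spectrum of $m(A)F$ lies in the support of $m$. If $m$
equals $1$, respectively $0$, near the spectrum of $F$, then $m(A)F$
equals $F$, respectively $0$, almost everywhere.
\item[(c)] If $F$ is integrable and its spectrum avoids $0$, then
$\int F=0$. Indeed, $\int m(A)F=m(0)\int F$, and (b) applies.
\item[(d)] Say that $F$ has \emph{type one} if $F=e^{i\theta}F_0(z)$.
Both flows preserve this class, and $B_tA_s=e^{ist}A_sB_t$ on it. Hence
$A_s$ translates the $B$-spectrum of such a function by $s$.
\end{enumerate}

\subsection{The Riesz product}

Fix an even Schwartz function $\omega_0\ge0$ on $\RR^2$ with
$\int\omega_0\,dz=1$ whose Fourier transform is supported in the unit
disc. For $T\ge1$ and $\zeta\in\RR^2$, put
\[
 \omega_{T,\zeta}(z)=T^{-2}\omega_0\Bigl(\frac{z-\zeta}T\Bigr),\qquad
 \omega^*_{T,\zeta}(z)=T^{-2}\Bigl(1+\frac{|z-\zeta|}T\Bigr)^{-100}.
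\]

\begin{Proposition}\label{smallball}
Let $2\le p<\infty$ and $|\zeta|\le R^{3/2}$. Suppose that
\begin{equation}\label{scales}
 R^{1/2}\le L_1,\qquad L_k=128^{k-1}L_1,\qquad L_r\le T\le R^{3/4}.
\end{equation}
Then
\begin{equation}\label{sb}
 |\gamma|\sum_{k=1}^r\int|[\phi_{L_k}]|\,\omega_{T,\zeta}\,dz
 \le C\max\Bigl\{1,\sqrt{\frac rp}\Bigr\}
 \Bigl(\int_{|z|\le R^2}|[v]|^p\,\omega^*_{T,\zeta}\,dz\Bigr)^{1/p}+C.
\end{equation}
\end{Proposition}

\begin{proof}
Write $F=[v]$, $\omega=\omega_{T,\zeta}$, $\omega^*=\omega^*_{T,\zeta}$,
$E_k=E/L_k$, and
\[
 \Gamma(s,t)=\{y\in\RR:s\le|y|\le t\}.
\]
Integrals without a specified measure are over $\HH$. Both spectra of
$\omega$ lie in $[-1/T,1/T]$, and $2^r\le R$.

\medskip
\noindent{\bf Step 1. Localization in both spectra.}
Fix real even smooth functions $\beta$ and $q$ such that $\beta=1$ on
$\Gamma(\frac12,3)$, $\beta=0$ off $\Gamma(\frac13,4)$, $q=1$ on
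$\Gamma(\frac16,5)$, and $q=0$ off $\Gamma(\frac17,6)$.

On the support of $\beta$, the derivative of the phase $E\log|y|-\xi y$
has modulus at least $c(E+|\xi|)$ whenever $\xi\notin\Gamma(E/5,4E)$. Its
higher derivatives are $O(E)$. Integration by parts and scaling show that
the Fourier transform of $\beta_{L_k}\psi_E$ has $L_2$ norm
$O(R^{-\infty})$ outside $E_k\Gamma(\frac15,4)$. By \eqref{local}, there
are therefore functions $F_k$ of type one such that
\begin{equation}\label{Fk}
 \|\beta_{L_k}(A)F-F_k\|_\infty\le Cj^{-3/10},\qquad
 \|F_k\|_\infty\le C\sqrt N,\qquad
 \spec_BF_k\subset E_k\Gamma(\tfrac15,4).
\end{equation}

Define
\[
 \cP_k=\chi_{L_k}(A)=\int_\RR\check\chi(s)A_{s/L_k}\,ds,\qquad
 \cP_k'=\int_{|s|\le E/100}\check\chi(s)A_{s/L_k}\,ds,\qquad
 \cQ_k=q_{E_k}(B).
\]
The difference $\cP_k-\cP_k'$ has norm $O(R^{-\infty})$ on $L_1$ and on
$L_\infty$. By (d), $\cP_k'$ enlarges the $B$-spectrum of a function of
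type one by at most $E_k/100$. Put $G_k=\cP_k(F\omega)$ and
\[
 \sigma_k=C_0^{-1}\operatorname{Re}\bigl(\cP_k\cQ_k\sgn G_k\bigr),\qquad
 \sigma_k'=C_0^{-1}\operatorname{Re}\bigl(\cP_k'\cQ_k\sgn G_k\bigr).
\]
Here $C_0=\|\check\chi\|_1\|\check q\|_1$, and $\sgn G=G/|G|$, with value
$0$ where $G=0$. Then $|\sigma_k|,|\sigma_k'|\le1$, and
\begin{equation}\label{sigma}
 \|\sigma_k-\sigma_k'\|_\infty=O(R^{-\infty}),\qquad
 \spec_A\sigma_k\subset L_k\Gamma(1,2),\qquad
 \spec_B\sigma_k'\subset E_k\Gamma(\tfrac18,7).
\end{equation}
Thus the $A$-frequencies increase with $k$, while the $B$-frequencies
decrease.

\medskip
\noindent{\bf Step 2. Norms of the product.}
Let $\delta=\min\{1,\sqrt{p/r}\}$, and set
\[
 \nu_k=\prod_{l\le k}(1+\delta\sigma_l),\qquad
 \nu_k'=\prod_{l\le k}(1+\delta\sigma_l'),\qquad \nu_0=\nu_0'=1.
\]
The $A$-spectrum of $\nu_{k-1}\omega$ lies in $[-L_k/4,L_k/4]$, and that
of $\nu_{k-1}^2\omega$ lies in $[-L_k/2,L_k/2]$. By (a) and (c), both
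functions are orthogonal to $\sigma_k$. Induction gives
\[
 \int\nu_r\omega=1,\qquad \int\nu_r^2\omega\le(1+\delta^2)^r\le e^p.
\]
Since $\nu_r\ge0$, interpolation shows that its norm in
$L_{p'}(\omega)$ is at most $e$. We also have $\omega\le C\omega^*$ and
$\int_{|z|>R^2}\omega^*\,dz\le CR^{-120}$, while $|F|\le CR^{50}$ and
$\nu_r\le R$. H\"older's inequality now yields
\begin{equation}\label{upper}
 \Bigl|\int F\nu_r\omega\Bigr|+\int|F|\omega^*
 \le C\Bigl(\int_{|z|\le R^2}|F|^p\omega^*\,dz\Bigr)^{1/p}+CR^{-60}.
\end{equation}

\medskip
\noindent{\bf Step 3. Terms of degree at least two.}
The real function $\sigma_k(\nu_{k-1}-1)\omega$ has $A$-spectrum in
$L_k\Gamma(\frac34,\frac94)$, so it is fixed by $\beta_{L_k}(A)$. Move
this operator onto $F$. By \eqref{Fk} and \eqref{sigma},
\[
 \int F\sigma_k(\nu_{k-1}-1)\omega
 =\int F_k\sigma_k'(\nu_{k-1}'-1)\omega+O(j^{-1/4}).
\]
The integral on the right equals
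\[
 \delta\sum_{l<k}\int\sigma_l'\cdot
 \Bigl(F_k\sigma_k'\,\omega\prod_{l<i<k}(1+\delta\sigma_i')\Bigr).
\]
The $B$-frequencies of the function in parentheses have modulus at most
\[
 4E_k+\frac1T+7\sum_{i>l}E_i
 \le\Bigl(\frac5{128}+\frac7{127}\Bigr)E_l<\frac{E_l}8.
\]
By \eqref{sigma} and (c), each term of the sum vanishes. Also,
$\int F\omega=0$ by integration in $\theta$. Expanding
$\nu_r=1+\delta\sum_k\sigma_k\nu_{k-1}$, we arrive at
\begin{equation}\label{linear}
 \int F\nu_r\omega
 =\delta\sum_{k=1}^r\Bigl(\int F\sigma_k\omega+O(j^{-1/4})\Bigr).
\end{equation}

\medskip
\noindent{\bf Step 4. Linear terms.}
A product of two functions of type one has mean zero in $\theta$. Hence
\[
 2C_0\int F\sigma_k\omega
 =\int F\omega\,\overline{\cP_k\cQ_k\sgn G_k}
 =\int(\cQ_kG_k)\,\overline{\sgn G_k}.
\]
By (a) and (b), $G_k=\cP_k(\omega\,\beta_{L_k}(A)F)$. This differs from
$\cP_k'(\omega F_k)$ by $O(j^{-1/4})$ in $L_1$. The $B$-spectrum of the
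latter function lies in the interior of $E_k\Gamma(\frac16,5)$, so
$\cQ_k$ fixes it. Therefore
\begin{equation}\label{diag}
 2C_0\int F\sigma_k\omega=\|G_k\|_1+O(j^{-1/4}).
\end{equation}
Finally,
$|\omega-A_{-s}\omega|\le CT^{-1}|s|(1+|s|)^{100}\omega^*$, which gives
\[
 \|G_k-\omega\cP_kF\|_1\le\frac C{L_kT}\int|F|\omega^*.
\]
By \eqref{local}, $\cP_kF=\gamma[\phi_{L_k}]+O(j^{-3/10})$ uniformly.
Together with \eqref{linear} and \eqref{diag}, this shows that
\[
 |\gamma|\sum_{k=1}^r\int|[\phi_{L_k}]|\,\omega
 \le\frac{2C_0}\delta\Bigl|\int F\nu_r\omega\Bigr|
 +C\int|F|\omega^*+Crj^{-1/4}.
\]
Since $\delta^{-1}\le r\le C\log j$, estimate \eqref{sb} follows from
\eqref{upper}.
\end{proof}

\section{Lower bounds for matrix coefficients}\label{MC}

The analytic content of Theorem~\ref{T1} is the following statement,
which needs no arithmetic hypothesis.

\begin{Theorem}\label{coef}
Let $w\in V_j$ be the eigenvector from Proposition~\ref{vector}. For every
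$f\in V_j$, the function $u(g)=\la\pi(g)w,f\ra$ on $\SU$ satisfies
\[
 \|u\|_p\ge c\sqrt{\min\{p,\log j\}}\,\|u\|_2,\qquad 2\le p\le\infty.
\]
\end{Theorem}

By monotonicity of the norms, it suffices to treat $4\le p\le\log j$.
Normalize $\|f\|^2=N$, so that $\|u\|_2=1$ by Schur orthogonality, and put
\[
 M:=\|u\|_p\ge1.
\]

\subsection{Localization}

Let $g$ be a random element of $\SU$ with the Haar distribution, and define
\[
 f_g:=\vartheta(\sN/R^2)\pi(g)^{-1}f\in\cS_R.
\]
Since $\EE|\la\pi(g)e_n,f\ra|^2=1$ for $0\le n\le2j$, we have
\begin{equation}\label{mass}
 \|f_g\|^2\le N,\qquad \EE\|f_g\|^2\ge R^2.
\end{equation}
On $V_j$, we have $e^{is\sN}=e^{isj}\pi(\exp sX_3)$. Consequently,
$e^{is\sN}f_g$ has the same distribution as $e^{isj}f_g$. From now on,
$[\phi]$ denotes the random function \eqref{bracket} formed with $f_g$.

\begin{Lemma}\label{transfer}
At every point of $\HH$ with $|z|\le R^2$,
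\begin{equation}\label{Mbound}
 \bigl(\EE|[v]|^p\bigr)^{1/p}\le CM.
\end{equation}
For $R^{1/5}\le L\le R$ and every $g$,
\begin{equation}\label{tail}
 \int_{|z|\ge40R}|[\phi_L]|^4\,dz=O(R^{-\infty}).
\end{equation}
\end{Lemma}

\begin{proof}
For $k\in\SU$,
\[
 \la\pi(k)w,f_g\ra
 =\int_\RR\check\vartheta(s)e^{isj/R^2}\,u\bigl(g\exp(sX_3/R^2)k\bigr)\,ds.
\]
The $L_p$ norm of this function of $g$ is at most $CM$. Take $k=k_z$ with
$|z|\le2R^2$. By \eqref{HP2}, replacing $\pi(k_z)$ by $W(z)$ changes the
left side by at most $Cj^{-1}R^8\sqrt N\le C$. Hence
$(\EE|[w]|^p)^{1/p}\le CM$ for $|z|\le2R^2$, and $|[w]|\le\sqrt N$
everywhere. Now $[v]=m(B)[w]$ for the fixed function
$m(\xi)=\vartheta(\xi)e^{-i\alpha\xi^2}$. Minkowski's inequality and the
rapid decay of $\check m$ give \eqref{Mbound}.

Let $n_0=\lfloor R^2\rfloor$. As $f_g\in\cS_R$, both $\sQ^{n_0}f_g$ and
$\sP^{n_0}f_g$ have norm at most $(3R)^{n_0}\sqrt N$. Let $|z|\ge40R$.
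Outside $[-|z|/4,|z|/4]$, the function $f_g$ and its Fourier transform
then have $L_2$ norm at most $(12R/|z|)^{n_0}\sqrt N$. If $|x|\ge|z|/2$,
then $W(z)\phi_L$ vanishes on that interval. Otherwise $|\xi|\ge|z|/2$,
and by \eqref{der} the Fourier transform of $W(z)\phi_L$ has norm at most
$C_n|z|^{-n}$ on it. In both cases
$|[\phi_L]|\le C_n\sqrt N|z|^{-n}$ for every $n$, and \eqref{tail} follows.
\end{proof}

\subsection{Fourth moments}

We use the unitary symplectic Fourier transform
\[
 \widehat G(z')=\int G(z)e^{i(\xi x'-x\xi')}\,dz
\]
and the ambiguity function $\cA_\phi(z)=\la W(z)\phi,\phi\ra$. Moyal's
orthogonality relation \cite[Theorem~3.2.1]{Gr} reads
\[
 \int\la W(z)\phi,h\ra\overline{\la W(z)\phi',h'\ra}\,dz
 =\la\phi,\phi'\ra\overline{\la h,h'\ra}.
\]
Since $W(z')^{-1}W(z)W(z')=e^{i(\xi x'-x\xi')}W(z)$, it implies the
classical identity
\begin{equation}\label{moyal}
 \bigl(|\la W(\cdot)\phi,h\ra|^2\bigr)^{\wedge}
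 =\cA_\phi\,\overline{\cA_h},\qquad \phi,h\in L_2(\RR).
\end{equation}
Define
\[
 \Pi(z):=\EE|\cA_{f_g}(z)|^2,\qquad
 I(t):=R^{-2}\int\Pi(z)e^{-t^2|z|^2/2}\,dz,\quad t>0.
\]
The number $I(t)$ measures how strongly the mass of $f_g$ is concentrated
in phase space at scale $t$. By \eqref{moyal} and Plancherel's theorem,
\begin{equation}\label{fourth}
 \widehat\Pi=\Pi,\qquad \int\Pi\,dz\le N^2,\qquad
 \EE\int|[\phi]|^4\,dz=\int\Pi\,|\cA_\phi|^2\,dz.
\end{equation}
Conjugation of $W(z)$ by $e^{is\sN}$ rotates $z$. The invariance of the
distribution of $f_g$ noted above therefore shows that $\Pi$ is radial.

\begin{Lemma}\label{Ilemma}
The function $I(t)$ is nonincreasing, $t^2I(t)=I(1/t)$ is nondecreasing,
and $I(R)\ge c$. For each fixed $0<c_0\le1$,
\begin{equation}\label{wiener}
 \int_{|z|\le c_0/t}\Pi\,dz\ge cR^2I(t),\qquad t>0.
\end{equation}
\end{Lemma}

\begin{proof}
The first assertion is clear, and the second follows from
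$\widehat\Pi=\Pi$. For $h\in\cS_R$, we have
$\|W(z)h-h\|\le CR|z|\|h\|$. By \eqref{mass}, it follows that
$\Pi(z)\ge\frac14\EE\|f_g\|^4\ge R^4/4$ for $|z|\le c/R$. Hence
$I(R)\ge c$.

Let $k$ be the convolution square of the indicator of the disc
$|z|\le s/2$. Since $\Pi*k$ has a nonnegative Fourier transform, it is
largest at the origin. Thus the integral of $\Pi$ over any disc of radius
$s/2$ is at most $C\int_{|z|\le s}\Pi\,dz$. Covering the plane by such
discs gives $R^2I(1/s)\le C\int_{|z|\le s}\Pi\,dz$. Take $s=c_0/t$ and use
$I(t/c_0)\ge c_0^2I(t)$.
\end{proof}

\begin{Lemma}\label{L4}
For $R^{1/5}\le L\le R$,
\[
 cR^2I(L)\le\EE\int|[\phi_L]|^4\,dz
 \le CR^2\sum_{1\le t\le4L}\frac tL\,I(t)+C,
\]
where $t$ runs over powers of two.
\end{Lemma}

\begin{proof}
Write $\phi=\phi_L$. As $\|\sQ\phi\|\le2L$ and $\|\sP\phi\|\le C$,
\begin{equation}\label{near1}
 |\cA_{\phi}(z)-1|\le CL|z|.
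\end{equation}
The lower bound follows from \eqref{fourth}, \eqref{wiener}, and
\eqref{near1}.

Let $K(s)$ be the mean of $|\cA_\phi|^2$ over the circle $|z|=s$. We claim
that
\begin{equation}\label{circle}
 K(s)\le C\min\Bigl\{1,\frac1{Ls}\Bigr\}\quad(s\le2L),\qquad
 K(s)=O(R^{-\infty})\quad(s>2L).
\end{equation}
We have $|\cA_\phi|=|b|\le1$, where
\[
 b(x,\xi)=\int\phi(y)\overline{\phi(y+x)}\,e^{i\xi y}\,dy.
\]
This function vanishes for $|x|\ge L$. By \eqref{der} and integration by
parts, it is $O(R^{-\infty})$ for $|\xi|\ge1$. This settles $s>2L$.

For $2\le s\le2L$, we only need to consider the two arcs on which
$|\xi|\le1$. On them, $x$ is within distance $1$ of $\pm s$, and the
element of arc length is at most $2\,d\xi$. The Sobolev inequality in $x$
and Plancherel's theorem in $\xi$ give
\begin{align*}
 \int_\RR\sup_{|x\mp s|\le1}|b(x,\xi)|^2\,d\xi
 &\le C\int_{|x\mp s|\le1}\int_\RR\bigl(|b|^2+|\partial_xb|^2\bigr)
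   \,d\xi\,dx\\
 &\le C\bigl(\|\phi\|_\infty^2+\|\phi'\|_\infty^2\bigr)\le\frac CL.
\end{align*}
Thus $K(s)\le C/(Ls)$ in this range.

For $|x|\le2$, the phase of $\phi(y)\overline{\phi(y+x)}$ is
$-E\log(1+x/y)$, and its derivative in $y$ is $O(E/L^2)=O(1/L)$. One
integration by parts gives $|b|\le C\min\{1,(L|\xi|)^{-1}\}$. Averaging
the square over the circle proves \eqref{circle} for $s\le2$.

Since $\Pi$ is radial, the integral in \eqref{fourth} equals
$\int\Pi(z)K(|z|)\,dz$. By \eqref{circle}, it is at most
\[
 C\sum_{1/L\le s\le4L}\frac1{Ls}\int_{|z|\le s}\Pi\,dz+C
 \le CR^2\sum_{1/L\le s\le4L}\frac{I(1/s)}{Ls}+C,
\]
where $s$ runs over integer powers of two. For $s\le1$, put $t=1/s$. For
$s>1$, put $t=s$ and use $I(1/s)=s^2I(s)$. In both cases the summand is
$tI(t)/L$.
\end{proof}

\subsection{Proof of Theorem \ref{coef}}

We must show that $M\ge c\sqrt p$. Since $p\le\log j$, we may assume that
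$M\le\sqrt{\log j}$.

\medskip
\noindent{\bf Step 1. A bound at small scales.}
Let $L_*=R^{1/5}$. By \eqref{local},
$\gamma[\phi_{L_*}]=\chi_{L_*}(A)[v]+O(1)$. Hence \eqref{Mbound} and the
rapid decay of $\check\chi$ give
\[
 \bigl(\EE|[\phi_{L_*}]|^4\bigr)^{1/4}\le CM/|\gamma|\le C\log j,
 \qquad |z|\le40R.
\]
By \eqref{tail} and the lower bound in Lemma~\ref{L4},
\begin{equation}\label{apriori}
 I(L_*)\le C\log^4j.
\end{equation}
By Lemma~\ref{Ilemma}, $tI(t)\le L_*^2I(L_*)/t$ for $t\le L_*$, and
$I(t)\le I(L_*)$ for $t\ge L_*$. Summing over powers of two, we get
\begin{equation}\label{smallsum}
 \sum_{1\le t\le T'}tI(t)\le CT'\log^4j,\qquad T'\ge R^{1/2}.
\end{equation}

\medskip
\noindent{\bf Step 2. Choice of the scales.}
Put $T_i=R^{1/2+2^{-i-2}}$ for $i\ge0$. These numbers decrease from
$R^{3/4}$ towards $R^{1/2}$, so $c\le I(T_i)\le C\log^4j$ by
Lemma~\ref{Ilemma} and \eqref{apriori}. There is therefore a first index
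$i$ with $I(T_{i+1})\le2^8I(T_i)$. Set
\[
 T=T_i,\qquad T'=T_{i+1},\qquad \Lambda=I(T).
\]
Then
\begin{equation}\label{Lambda}
 c\,2^{8i}\le\Lambda\le C\log^4j,\qquad I(T')\le2^8\Lambda.
\end{equation}
In particular, $2^i\le C\sqrt{\log j}$, and so
\[
 \log(T/T')=2^{-i-3}\log R\ge c\sqrt{\log j}.
\]
Let $L_k=128^{k-1}\sqrt{TT'}$, and let $r$ be the largest integer with
$L_r\le T$. Then \eqref{scales} holds, and
\begin{equation}\label{r}
 r\ge c\,2^{-i}\log j.
\end{equation}
Split the sum in Lemma~\ref{L4} at $t=T'$. By \eqref{smallsum} and
\eqref{Lambda},
\begin{equation}\label{L4k}
 \EE\int|[\phi_{L_k}]|^4\,dz
 \le CR^2\bigl(\sqrt{T'/T}\,\log^4j+\Lambda\bigr)\le CR^2\Lambda,
 \qquad 1\le k\le r.
\end{equation}

\medskip
\noindent{\bf Step 3. Comparison of local means.}
For $s=1,2,4$, define the random function
\[
 m_s(\zeta):=\frac1r\sum_{k=1}^r\int|[\phi_{L_k}]|^s\,
 \omega_{T,\zeta}\,dz.
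\]
By \eqref{L4k}, $\EE\int m_4\,d\zeta\le CR^2\Lambda$. By \eqref{moyal},
\[
 \widehat{m_2}(z)=\overline{\cA_{f_g}(z)}\cdot\widehat{\omega_0}(Tz)
 \cdot\frac1r\sum_{k=1}^r\cA_{\phi_{L_k}}(z).
\]
In view of \eqref{near1}, the last two factors have modulus at least
$1/2$ when $|z|\le c_0/T$, for a small constant $c_0$. Plancherel's
theorem and \eqref{wiener} give $\EE\int m_2^2\,d\zeta\ge cR^2\Lambda$.

H\"older's inequality gives first $m_2\le m_1^{2/3}m_4^{1/3}$, and then
\[
 \EE\int m_2^2\,d\zeta
 \le\Bigl(\EE\int m_1^4\,d\zeta\Bigr)^{1/3}
    \Bigl(\EE\int m_4\,d\zeta\Bigr)^{2/3}.
\]
Therefore $\EE\int m_1^4\,d\zeta\ge cR^2\Lambda$. The region
$|\zeta|>80R$ contributes $O(R^{-\infty})$ to this integral, by
$m_1^4\le m_4$, \eqref{tail}, and $T\le R^{3/4}$. Hence there is a point
$\zeta$ with $|\zeta|\le80R$ such that
\begin{equation}\label{m1}
 \bigl(\EE\,m_1(\zeta)^p\bigr)^{1/p}
 \ge\bigl(\EE\,m_1(\zeta)^4\bigr)^{1/4}\ge c\Lambda^{1/4}\ge c\,4^i.
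\end{equation}

\medskip
\noindent{\bf Step 4. Application of the small ball inequality.}
Apply Proposition~\ref{smallball} at this point $\zeta$ to each $f_g$, and
take the $L_p$ norm in $g$. By Fubini's theorem and \eqref{Mbound},
\[
 |\gamma|\,r\,\bigl(\EE\,m_1(\zeta)^p\bigr)^{1/p}
 \le C\max\{1,\sqrt{r/p}\}\,M.
\]
By \eqref{r} and $p\le\log j$, we have $\min\{p,r\}\ge c2^{-i}p$. Using
\eqref{m1}, \eqref{r}, and the lower bound for $|\gamma|$, we conclude that
\[
 M\ge c\,4^i\sqrt{\frac{r\min\{p,r\}}{\log j}}
 \ge c\,2^i\sqrt p\ge c\sqrt p.
\]
Theorem~\ref{coef} follows. \qed

\section{Eigenspaces on homogeneous manifolds}\label{HM}

\subsection{Proof of Theorem \ref{T1}}

We return to the original frame. After permuting the $X_k$ and, if
necessary, changing a sign, we may assume that $a_1<a_3<a_2$. Put
$b_1=a_3-a_1$ and $b_2=a_2-a_3$. By the Peter--Weyl theorem, $L_2(\SU)$
is the orthogonal sum of the spaces of matrix coefficients of $V_j$,
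$j\in\{0,\frac12,1,\ldots\}$. On $\la\pi(g)w,f\ra$, the operator
$-\Delta_a$ acts through the vector $w$ as
\[
 a_1J_1^2+a_2J_2^2+a_3J_3^2=a_3j(j+1)+H_j.
\]
By \eqref{ladder} and \eqref{Hj}, the eigenvalues of $H_j$ are algebraic
over $\mathbb Q(b_1,b_2)$. By \eqref{generic}, $a_3$ is not. Hence
different values of $j$ give different eigenvalues of $-\Delta_a$.

For integer $j$, the spectrum of $\sum_ka_kJ_k^2$ is simple. This is
classical (compare \cite{Sch}), and we include the argument. The half
turns $\rho_k$ about the three axes act on $V_j$ as commuting involutions
with product $I$, and they commute with the operator. In an eigenbasis of
$J_k$, the restriction of the operator to either eigenspace of $\rho_k$
is tridiagonal. Its off-diagonal entries are nonzero because the other
two coefficients differ. Each such restriction thus has simple spectrum.
A multiple eigenvalue would have two independent eigenvectors that are
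joint eigenvectors of $\rho_1,\rho_2,\rho_3$. Their triples of signs both
have product $1$, so they agree in some position $k$. This contradicts the
simplicity just proved.

For a large integer $j$, let $w$ be given by Proposition~\ref{vector}, and
let $\lambda=\mu_j$ be its eigenvalue for $\sum_ka_kJ_k^2$. Then
$\mu_j/(j(j+1))$ lies between $a_1$ and $a_2$, and
\[
 \cE_\lambda=\{\la\pi(\cdot)w,f\ra:f\in V_j\}.
\]
This space has dimension $N=2j+1$, and Theorem~\ref{coef} gives
\eqref{main}. For the remaining finitely many $j$, take any eigenvector
$w$ and decrease $c$. \qed

\subsection{Proof of Theorem \ref{T2}}

Write the action of $\SU$ on the right, and use the symbols $X_k$ and
$\Delta_a$ also for the induced operators on $\Omega$. Fix $a$ as in
Theorem~\ref{T1}. Let $\Delta_0$ be the Laplacian of the given metric. For
$t>0$, add $t\sum_ka_kX_k\otimes X_k$ to the dual metric. The resulting
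metric is $G$-invariant and tends to the given one as $t\to0$. By
transitivity, it has the same normalized volume. The $X_k$ are divergence
free, so the new Laplacian is $\Delta_0+t\Delta_a$.

Each eigenspace of $\Delta_0$ is a finite-dimensional representation of
$\SU$. Hence the eigenvalues of $-\Delta_0-t\Delta_a$ have the form
$\lambda_0+t\mu$, where $\lambda_0$ is an eigenvalue of $-\Delta_0$ and
$\mu$ is an eigenvalue of $-\Delta_a$ on $\SU$. For all but countably many
$t$, this sum determines the pair $(\lambda_0,\mu)$. Fix such a $t$, as
small as desired. Every eigenfunction with eigenvalue $\lambda_0+t\mu$
then satisfies $-\Delta_au=\mu u$.

We next check that infinitely many of the numbers $\mu_j$ occur with
$\lambda_0\le Cj^2$. Since the action is nontrivial, some smooth function
$h\ne0$ on $\Omega$ is a highest weight vector of weight $j_0>0$. For even
$n\ge2$, the function $h^n$ is a highest weight vector of integer weight
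$j=nj_0$. By H\"older's inequality, with the gradient of the given metric,
\[
 \|\nabla h^n\|_2^2\le n^2\|\nabla h\|_\infty^2\|h\|_{2n}^{2n-2}
 \le n^2\|\nabla h\|_\infty^2\|h\|_2^{-2}\,\|h^n\|_2^2.
\]
So $h^n$ has a nonzero component in an eigenspace of $-\Delta_0$ with
$\lambda_0\le Cj^2$. This component is again a highest weight vector of
weight $j$, and generates a copy of $V_j$. Thus
$\lambda=\lambda_0+t\mu_j\asymp j^2$ is an eigenvalue of the new metric.

Let $u\in\cE_\lambda$. For each $x\in\Omega$, the function $u_x(g)=u(xg)$
on $\SU$ satisfies $-\Delta_au_x=\mu_ju_x$, and hence \eqref{main}. For
$2\le p<\infty$, invariance of the volume and Jensen's inequality give
\begin{align*}
 \|u\|_p^p=\int_\Omega\|u_x\|_p^p\,dx
 &\ge\bigl(c\sqrt{\min\{p,\log j\}}\bigr)^p\int_\Omega\|u_x\|_2^p\,dx\\
 &\ge\bigl(c\sqrt{\min\{p,\log j\}}\bigr)^p\|u\|_2^p.
\end{align*}
This is \eqref{main2}, and the case $p=\infty$ follows by monotonicity.
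\qed

\subsection{Proof of Corollaries \ref{C1} and \ref{C2}}

\begin{proof}[Proof of Corollary \ref{C1}]
The lower bound follows from \eqref{main} or \eqref{main2}. Let
$\{\vi_i\}$ satisfy \eqref{random}. By homogeneity,
$\sum_i|\nabla\vi_i|^2$ is constant, and so equals $N\lambda$. Since
$\|\vi_i\|_\infty\ge1$, we have $|\vi_i|\ge\|\vi_i\|_\infty/2$ on a ball
of radius $(4N\lambda)^{-1/2}$. By Weyl's law, this ball has measure at
least $\lambda^{-C}$ for large $\lambda$. Therefore
\[
 \|\vi_i\|_\infty\le C\|\vi_i\|_{\log\lambda}\le C\sqrt{\log\lambda}.
\]
Together with \eqref{random}, this gives the upper bound for every $p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
On a torus, the characters form an eigenbasis for every invariant metric.
A non-abelian compact connected Lie group $G$ has a root, and hence admits
a nontrivial homomorphism $\SU\to G$. Apply Theorem~\ref{T2} to
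$\Omega=G$ with a bi-invariant metric, letting $G$ act on the left and
$\SU$ on the right.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B1} J. Bourgain, Applications of the spaces of homogeneous
polynomials to some problems on the ball algebra, \emph{Proc. Amer. Math.
Soc.} \textbf{93} (1985), 277--283.

\bibitem{B2} J. Bourgain, On uniformly bounded bases in spaces of
holomorphic functions, \emph{Amer. J. Math.} \textbf{138} (2016), 571--584.

\bibitem{BL} N. Burq and G. Lebeau, Injections de Sobolev probabilistes et
applications, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{46} (2013),
917--962.

\bibitem{CP} Y. Colin de Verdi\`ere and B. Parisse, \'Equilibre instable en
r\'egime semi-classique. I. Concentration microlocale, \emph{Comm. Partial
Differential Equations} \textbf{19} (1994), 1535--1563.

\bibitem{DR} F. Dai and J. Ran, Uniformly bounded real orthonormal bases of
spherical harmonics and spherical polynomials, arXiv:2612.12442.

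\bibitem{DRT} F. Dai, J. Ran, and V. N. Temlyakov, Basis selection,
universal sampling discretization, and sampling recovery, arXiv:2611.10402.

\bibitem{GFR} F. Gon\c calves, J. P. Ferreira, and M. Radziwi\l\l, Uniformly
bounded orthonormal bases of homogeneous polynomials on the complex sphere,
arXiv:2610.14160.

\bibitem{Gr} K. Gr\"ochenig, \emph{Foundations of Time-Frequency Analysis},
Birkh\"auser, Boston, 2001.

\bibitem{Ha} G. Hal\'asz, On Roth's method in the theory of irregularities
of point distributions, in: \emph{Recent Progress in Analytic Number
Theory}, Vol.~2, Academic Press, London, 1981, 79--94.

\bibitem{HWZZ} M. He, P. Wang, F. Zhang, and Z. Zhu, Uniformly bounded real
spherical harmonic bases in dimensions three and higher, arXiv:2611.41316.

\bibitem{HP} T. Holstein and H. Primakoff, Field dependence of the intrinsic
domain magnetization of a ferromagnet, \emph{Phys. Rev.} \textbf{58} (1940),
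1098--1113.

\bibitem{SSZ} A. Sah, M. Sawhney, and Y. Zhao, Cayley graphs without a
bounded eigenbasis, \emph{Int. Math. Res. Not.} (2022), 6157--6185.

\bibitem{Sch} D. Schueth, Generic irreducibility of Laplace eigenspaces on
certain compact Lie groups, \emph{Ann. Global Anal. Geom.} \textbf{52}
(2017), 187--200.

\bibitem{Ta} M. Talagrand, The small ball problem for the Brownian sheet,
\emph{Ann. Probab.} \textbf{22} (1994), 1331--1354.

\bibitem{Te} V. N. Temlyakov, An inequality for trigonometric polynomials
and its application for estimating the entropy numbers, \emph{J. Complexity}
\textbf{11} (1995), 293--307.

\bibitem{TZ} J. A. Toth and S. Zelditch, Riemannian manifolds with uniformly
bounded eigenfunctions, \emph{Duke Math. J.} \textbf{111} (2002), 97--132.

\bibitem{Va} J. M. VanderKam, $L^\infty$ norms and quantum ergodicity on the
sphere, \emph{Internat. Math. Res. Notices} (1997), 329--347.

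\bibitem{WZZ} P. Wang, F. Zhang, and Z. Zhu, Rudin's problem on uniformly
bounded homogeneous orthonormal bases, arXiv:2610.29946.

\end{thebibliography}

\end{document}
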